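\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\def\qed{\hfill\rule{.1in}{.1in}}

\begin{document}

\title{Structural Balance Is Generic in the Altafini Model with Evolving Appraisals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies a discrete-time Altafini model whose signed weights are part of the state. Each agent holds signed appraisals of total magnitude one, and revises both its opinion and its appraisals by Altafini's rule when other agents speak. The speaking schedule is arbitrary, provided that at each step either all gains are at most $1/10$ or only one agent speaks. For every group of $n\ge3$ agents, it is shown that (1) the appraisal network becomes structurally balanced in finite time, for almost all symmetrizable initial appraisals, if and only if the total gain is infinite; (2) the opinions then reach a nonzero modulus consensus for almost all initial opinions. If every agent speaks regularly, the convergence is exponentially fast, with an asymptotic rate bound independent of $n$. If also the initial appraisals stem from $m$ randomly weighted issues, then $O(m^2\log m+\log n)$ rounds suffice for balance with high probability. The proof constructs a measure that the dynamics expands.
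\end{abstract}

\section{Introduction}

Linear averaging is the basic model of how a group forms an opinion \cite{degroot}. Under mild connectivity conditions it predicts consensus, so it cannot explain why groups divide. Altafini \cite{altafini} proposed a remedy in which the interactions carry signs: an agent moves toward the opinions of its friends and toward the negatives of the opinions of its adversaries. The behavior of this model on time-varying signed digraphs has been studied in \cite{lift,xia,proskurnikov,source}.

For the discrete-time model, Liu, Chen, Ba\c{s}ar, and Belabbas \cite{source} obtained a sharp dichotomy under repeated joint strong connectivity. Nonzero opinions survive only if the network is, from some time on, structurally balanced with respect to one fixed division of the agents. Recurring imbalance drives every opinion to zero. Balance, however, is a rare property. Of the $2^{n(n-1)}$ signings of a complete digraph, only $2^{n-1}$ are balanced. The model therefore explains a division of opinions only by assuming a division of the network. This raises three questions. If the signs are themselves formed by Altafini's rule, does balance arise on its own? How much communication does this require? How long does it take?

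The emergence of balance has its own literature. Dynamics that flip one sign at a time can stop in unbalanced ``jammed'' states \cite{antal}, although some randomized rules on $\{-1,0,1\}$ do reach balance almost surely \cite{beyond}. The flows $\dot X=X^2$ \cite{kulakowski,marvel} and $\dot X=XX'$ \cite{traag} can be solved explicitly and typically reach balance (the first from symmetric data), but they diverge in finite time. An unnormalized coupling of ties and opinions is analyzed in \cite{wang}, a flow with one global normalization in \cite{gradient}, and a modified influence mechanism with a generalized notion of balance in \cite{jia}.

The closest work is that of Mei, Cisneros-Velarde, Chen, Friedkin, and Bullo \cite{mei}. Their influence-based model $X(t+1)=\diag(|X(t)|\mathbf 1)^{-1}X(t)^2$ applies Altafini's rule to the appraisals. It is bounded, and each agent normalizes by its own data only. They prove that balance is reached if and only if the appraisals stay away from zero, and report simulations in which this ``non-vanishing'' condition holds for generic symmetrizable initial states. The coevolution models in \cite{interplay,manipulation} rest on the same condition. The difficulty is that the local normalization is not smooth and destroys the explicit solution. We know of no proof of generic balance, for groups of arbitrary size, in a model with this influence mechanism and normalization.

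This paper gives such a proof for a version of the mechanism in which agents have inertia, keep the total magnitude of their appraisals equal to one, and speak according to a time-varying schedule. The first two features distinguish it from the map in \cite{mei}, whose generic behavior we do not settle.

The contributions are, first, a necessary and sufficient condition on the schedule for balance to be reached from almost every initial state; second, convergence to a nonzero modulus consensus with no assumption on the signs; and third, a polynomial bound on the time to balance. The method follows the idea, due to Rantzer \cite{rantzer} and developed in discrete time in \cite{vaidya}, of certifying almost global convergence by a density in place of a Lyapunov function. The new ingredients are the density itself and a Jacobian estimate that is uniform in $n$ and in the sign pattern.

The model is introduced in Section \ref{model}. The results are stated in Section \ref{main} and proved in Section \ref{analysis}. Section \ref{discuss} discusses the exceptional set and the limits of the method, and Section \ref{ending} concludes.

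\subsection{Preliminaries}

We write $[n]=\{1,\ldots,n\}$, $M'$ for the transpose, and $\mathbf 1$ for the vector of ones. The norms $\|M\|_\infty$, $\|M\|_F$, $\|M\|$, and $|M|_1$ are the largest absolute row sum, the Frobenius norm, the spectral norm, and the sum of the absolute values of all entries. If $M$ has no zero row, $N(M)$ is obtained by dividing each row by its absolute sum. For real $y$, let $y^\pm=\max\{\pm y,0\}$. The eigenvalues of a symmetric matrix are $\lambda_1(M)\ge\lambda_2(M)\ge\cdots$, and $\succeq$ is the positive semidefinite order. ``Almost all'' refers to Lebesgue measure.

We use four standard facts.
\begin{itemize}
\item[(F1)] (Weyl \cite{hj1}) For symmetric $M,\tilde M$, one has $|\lambda_i(M)-\lambda_i(\tilde M)|\le\|M-\tilde M\|$.
\item[(F2)] (Schur \cite{hj1}) The eigenvalues $\zeta_k$ of any square matrix $M$ satisfy $\sum_k|\zeta_k|^2\le\|M\|_F^2$.
\item[(F3)] (Horn \cite[Theorem 3.3.4]{hj2}, with summation by parts) If $Z\succ0$, $Q\succeq0$, and $\alpha_1\ge\cdots\ge\alpha_m\ge0$, then
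\[
\prod_i\lambda_i\big(Z^{1/2}(I+Q)Z^{1/2}\big)^{\alpha_i}\le\prod_i\big[\lambda_i(Z)(1+\lambda_i(Q))\big]^{\alpha_i}.
\]
\item[(F4)] (\cite[Section 3.2]{muirhead}) Write a positive definite $m\times m$ matrix as $O\diag(z)O'$ with $z_1>\cdots>z_m$. In these coordinates, Lebesgue measure is $\omega_m\prod_{i<j}(z_i-z_j)\,dz\,dO$, where $dO$ is Haar probability measure on the orthogonal group and $\omega_m>0$ is a constant.
\end{itemize}

\section{The Altafini Model with Evolving Appraisals}\label{model}

There are $n$ agents. Agent $i$ holds an opinion $x_i(t)\in\R$ and an appraisal $r_{ij}(t)\in\R$ of each agent $j$, with $\sum_j|r_{ij}(t)|=1$. Let $R(t)=[r_{ij}(t)]$.

At time $t\ge0$, agent $j$ announces its opinion and its appraisals with a \emph{gain} $c_j(t)\ge0$. A zero gain means that it is silent. Agent $i$ gives weight $1$ to its current views and weight $c_j(t)r_{ij}(t)$ to those announced by $j$, and then normalizes. With $C(t)=\diag(c_1(t),\ldots,c_n(t))$, the weight matrix and the updates are
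\begin{align}
A(t)&=N\big(I+R(t)C(t)\big),\label{weights}\\
x(t+1)&=A(t)x(t),\label{opinions}\\
R(t+1)&=N\big(A(t)R(t)\big)=N\big(R(t)+R(t)C(t)R(t)\big).\label{appraisals}
\end{align}
Equation \eqref{opinions} is the discrete-time Altafini model, and \eqref{appraisals} applies the same rule to the appraisals. For constant equal gains, \eqref{appraisals} has the form $R\mapsto N((1-h)R+hR^2)$.

\begin{assumption}\label{gains}
The gains are fixed in advance and are bounded by a constant $\bar c$. At each time $t$, either (a) $c_j(t)\le1/10$ for all $j$, or (b) exactly one gain is nonzero.
\end{assumption}

Case (a) allows any set of simultaneous speakers, and case (b) allows a single speaker of any strength. For the rate estimates only, we also use the following.

\begin{assumption}\label{regular}
There exist an integer $p\ge1$ and $\gamma>0$ such that $\sum_{t=kp}^{(k+1)p-1}c_j(t)\ge\gamma$ for all $j\in[n]$ and $k\ge0$.
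\end{assumption}

We call each such block of $p$ steps a \emph{round}.

Let $\mathcal S$ be the set of symmetric $n\times n$ matrices with positive diagonal entries. We take $R(0)=N(S)$ with $S\in\mathcal S$. Up to row scaling, these are the symmetrizable initial states of \cite{mei}. They are dense among the matrices of this form with any prescribed symmetric sign pattern, however unbalanced. Lemma \ref{reduce} below shows that the system is then defined for all time and that $A(t)$ has a positive diagonal.

\subsection{Modulus Consensus}

A \emph{clustering} is a vector $b\in\{\pm1\}^n$. The signed digraph of a matrix $M$ is \emph{structurally balanced} with respect to $b$ if $b_ib_jm_{ij}\ge0$ for all $i,j$. The opinions reach a \emph{nonzero modulus consensus} corresponding to $b$ if $x(t)\to yb$ for some $y\ne0$. For prescribed weights, the known result is as follows.

\begin{proposition}[Theorems 1 and 2 in \cite{source}]\label{known}
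Let the matrices $A(t)$ be prescribed, with positive diagonals, absolute row sums one, and nonzero entries bounded away from zero. Suppose that their graphs are repeatedly jointly strongly connected. Then \eqref{opinions} reaches the nonzero modulus consensus corresponding to $b$, exponentially fast and for almost all $x(0)$, if and only if all but finitely many of the graphs are balanced with respect to $b$. It converges to zero uniformly exponentially if and only if the graphs are repeatedly jointly unbalanced.
\end{proposition}

Here ``repeatedly jointly'' means that, from some time on, the union of the graphs over each block of some fixed length has the stated property. Our proofs do not use Proposition \ref{known}. They show that under \eqref{appraisals} its first alternative is the typical one.

\section{Main Results}\label{main}

\subsection{Structural Balance}

We call a matrix $M$ \emph{completely balanced} if there is a clustering $b$ with $b_ib_jm_{ij}>0$ for all $i,j$. When $R(t)$ is completely balanced, the graph of $A(t)$ is structurally balanced.

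\begin{theorem}\label{iff}
Suppose that $n\ge3$ and Assumption \ref{gains} holds. Then $R(t)$ becomes completely balanced in finite time for almost all $S\in\mathcal S$ if and only if
\begin{equation}\label{diverge}
\sum_{t=0}^\infty\sum_{j=1}^nc_j(t)=\infty.
\end{equation}
\end{theorem}

Condition \eqref{diverge} does not require that every agent ever speak.

Appraisals may also arise from agreement on a few issues, in which case $S$ has low rank and Theorem \ref{iff} says nothing. Let $V$ be an $n\times m$ matrix of rank $m$ with nonzero rows $v_1',\ldots,v_n'$, where $v_j$ lists the positions of agent $j$ on $m$ issues. Let
\[
\Omega=\{G=G'\in\R^{m\times m}:\ v_j'Gv_j>0\text{ for all }j\in[n]\}.
\]
A matrix $G\in\Omega$ weights the issues and gives $S=VGV'\in\mathcal S$.

\begin{theorem}\label{lowrank}
Suppose that Assumption \ref{gains} and \eqref{diverge} hold. Then, for every $V$ as above and almost all $G\in\Omega$, the solution with $R(0)=N(VGV')$ becomes completely balanced in finite time.
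\end{theorem}

The choice $V=I$ gives the sufficiency in Theorem \ref{iff}.

\begin{remark}\rm
For each $m\le n$, the conclusion also holds for $R(0)=N(YY')$ and almost all $Y\in\R^{n\times m}$. Indeed, $\Xi\mapsto\Xi\Xi'$ is a submersion on invertible $m\times m$ matrices. So Theorem \ref{lowrank} shows that for almost every $Y$, the matrix $Y\Xi$ leads to balance for almost every $\Xi$. By Fubini's theorem, some invertible $\Xi$ works for almost every $Y$. For $m=n$, this covers generic asymmetric appraisals $Y$ after one step of the homophily rule of \cite{mei}.
\end{remark}

\subsection{Exponential Convergence}

The next theorem describes what follows once balance is reached.

\begin{theorem}\label{consensus}
Suppose that Assumption \ref{gains} and \eqref{diverge} hold, and that $R(T)$ is completely balanced with respect to $b$. Then so is $R(t)$ for all $t\ge T$. There are a positive stochastic vector $\pi$ and a nonzero vector $q$, both independent of $x(0)$, such that
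\[
r_{ij}(t)\to b_ib_j\pi_j,\qquad x(t)\to\big(q'x(0)\big)\,b.
\]
If Assumption \ref{regular} also holds, both limits are approached as fast as $e^{-\eta t}$ for every $\eta<\gamma/(p(1+\bar c))$.
\end{theorem}

Together, Theorems \ref{iff} and \ref{consensus} give a nonzero modulus consensus for almost all pairs $(S,x(0))$.

\subsection{Convergence Rate}

It remains to bound the time at which balance appears. Some randomness is needed, because initial states near the exceptional set take arbitrarily long.

\begin{theorem}\label{time}
Suppose that Assumptions \ref{gains} and \ref{regular} hold, and let $\xi=\min\{1,\gamma/(2+2\bar c)\}$. Fix $V$ as above, let $G$ be uniformly distributed on $\{G:0\prec G\preceq I\}$, and let $R(0)=N(VGV')$. If $\delta\in(0,1)$ and
\[
k\ge\frac{16}{\xi}\left(m^2\log\frac{4m^3}{\delta}+\log\frac{172\,n\sqrt m}{\delta}\right),
\]
then $R(kp)$ is completely balanced with probability at least $1-\delta$.
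\end{theorem}

The bound is uniform in the positions $V$. For a fixed number of issues it is logarithmic in the size of the group.

\section{Analysis}\label{analysis}

We first replace \eqref{appraisals} by a recursion on symmetric matrices. Fix $V$. If $m=1$, then $VGV'$ is already completely balanced for every $G\in\Omega$, so assume $m\ge2$. For $G\in\Omega$ and a time $t$, set
\[
S=VGV',\qquad d_j=\sum_k|s_{jk}|,\qquad w_j=\frac{c_j(t)}{d_j},\qquad W=\diag(w),\qquad K=V'WV,
\]
and define
\[
f_t(G)=G+GKG.
\]
The set $\Omega$ is an open convex cone, and $f_t(aG)=af_t(G)$ for $a>0$.

\begin{lemma}\label{reduce}
Let $G(0)\in\Omega$ and $G(t+1)=f_t(G(t))$. Then $G(t+1)\succeq G(t)$, $G(t)\in\Omega$, and $R(t)=N(VG(t)V')$ solves \eqref{appraisals}. Moreover,
\begin{equation}\label{summable}
\sum_{t=0}^\infty w_j(t)\le\frac{1+\bar c}{s_{jj}(0)},\qquad j\in[n].
\end{equation}
\end{lemma}

{\bf Proof:} The first two claims hold because $K\succeq0$. With $D=\diag(d)$ and $R=D^{-1}S$, we have
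\[
R+RCR=D^{-1}(S+SWS)=D^{-1}Vf_t(G)V',
\]
which gives the third. Finally, $s_{jj}(t+1)\ge s_{jj}+w_js_{jj}^2$ and $w_js_{jj}\le\bar c$. Hence $1/s_{jj}(t)-1/s_{jj}(t+1)\ge w_j(t)/(1+\bar c)$, and the sum telescopes. \qed

From now on, $\lambda_i=\lambda_i(K^{1/2}GK^{1/2})$ for $i\in[m]$. These are also the eigenvalues of $GK$. The nonzero ones are the nonzero eigenvalues of $WS=CR$ and of $W^{1/2}SW^{1/2}$. In particular,
\begin{equation}\label{eigbound}
|\lambda_i|\le\|WS\|_\infty=\max_jc_j(t).
\end{equation}

\subsection{Volume Estimates}

We will show that $f_t$ spreads volume, while the unbalanced states far from the origin have little volume. Define the decreasing positive exponents
\[
\alpha_i=m-\frac{i+1}{8},\qquad i\in[m].
\]
Call $G\in\Omega$ \emph{regular} if no entry of $VGV'$ vanishes. The other points lie in finitely many hyperplanes, and $f_t$ is smooth near each regular point.

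\begin{proposition}\label{jacobian}
Under Assumption \ref{gains}, $f_t$ is injective on $\Omega$. There is a constant $L$, depending only on $m$, such that at each regular $G$,
\begin{equation}\label{jac}
|\det Df_t(G)|\ge\exp\Big(-L\sum_i\lambda_i^-\Big)\prod_i(1+\lambda_i^+)^{\alpha_i}.
\end{equation}
\end{proposition}

{\bf Proof:} At a regular point, the derivative of $d_j$ in a symmetric direction $H$ is $\ell_j(H)=\sum_l\sgn(s_{jl})\,v_j'Hv_l$. Therefore
\begin{equation}\label{derivative}
Df_t(H)=\mathcal T(H)-\sum_k\frac{w_k}{d_k}\,\ell_k(H)\,Gv_kv_k'G,\qquad \mathcal T(H)=H+GKH+HKG.
\end{equation}
Triangularizing $GK$ shows that the eigenvalues of $\mathcal T$ are $1+\lambda_i+\lambda_j$, $i\le j$.

\smallskip
\emph{Case (b).} Let $j$ be the speaker. Then $\lambda_1=\lambda:=c_jr_{jj}>0$ and the other $\lambda_i$ vanish. Since $f_t(G)v_j=(1+\lambda)Gv_j$, the $j$th row of $R$ is unchanged by the step. So $f_t(G)$ determines $\lambda$, then $Gv_j$ and $w_j$, and then $G$. This proves injectivity.

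The matrix $H_0=Gv_jv_j'G$ satisfies $\mathcal T(H_0)=(1+2\lambda)H_0$ and $\ell_j(H_0)=s_{jj}d_j$. By \eqref{derivative},
\[
\det Df_t=(1+2\lambda)(1+\lambda)^{m-1}\Big(1-\frac{\lambda}{1+2\lambda}\Big)=(1+\lambda)^m,
\]
which implies \eqref{jac}.

\smallskip
\emph{Case (a), injectivity.} Along a segment in $\Omega$, the matrix $SWS$ is continuous and piecewise smooth, with derivative
\[
\dot SWS+SW\dot S-\sum_kc_k\dot d_k\,r_kr_k',
\]
where $r_k'$ is the $k$th row of $R$. We have $\|WS\|_\infty\le1/10$, $|r_kr_k'|_1=1$, and $\sum_k|\dot d_k|\le|\dot S|_1$. So each of the three terms has $|\cdot|_1$ norm at most $|\dot S|_1/10$. Thus $S\mapsto SWS$ is Lipschitz with constant $3/10$, and $S\mapsto S+SWS$ is injective. Since $V$ has rank $m$, so is $f_t$.

\smallskip
\emph{Case (a), Jacobian.} By \eqref{eigbound}, $|\lambda_i|\le1/10$, so
\[
\mathcal T^{-1}(H)=\int_0^\infty e^{-\tau}e^{-\tau GK}He^{-\tau KG}\,d\tau.
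\]
By \eqref{derivative} and the identity $\det(I-XY)=\det(I-YX)$,
\[
\det Df_t=\det\mathcal T\cdot\det(I_n-MW),\qquad m_{jk}=\frac1{d_k}\,\ell_j\big(\mathcal T^{-1}(Gv_kv_k'G)\big).
\]
Let $S_\tau=Ve^{-\tau GK}GV'=Se^{-\tau WS}$, which is symmetric. Then
\[
m_{jk}=\int_0^\infty e^{-\tau}(S_\tau)_{jk}\Big[\frac1{d_k}\sum_l\sgn(s_{jl})(S_\tau)_{kl}\Big]d\tau.
\]
Whatever the signs are, the bracket has absolute value at most $\|Re^{-\tau WS}\|_\infty\le e^{\tau/10}$. Hence
\begin{equation}\label{dominate}
|m_{jk}|\le\int_0^\infty e^{-0.9\tau}\,|(S_\tau)_{jk}|\,d\tau.
\end{equation}

The matrices $MW$, $WM$, and $\tilde M=W^{1/2}MW^{1/2}$ have the same eigenvalues $\zeta_k$. From \eqref{dominate} and $\|WS_\tau\|_\infty\le e^{\tau/10}/10$, we get $|\zeta_k|\le\|WM\|_\infty\le1/8$.

The symmetric matrix $W^{1/2}S_\tau W^{1/2}$ has eigenvalues $\lambda_ie^{-\tau\lambda_i}$, apart from zeros. The absolute sum of its diagonal entries is at most the absolute sum of its eigenvalues. So \eqref{dominate} also gives
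\[
|\tr\tilde M|\le\sum_i\frac{|\lambda_i|}{0.9+\lambda_i},\qquad
\|\tilde M\|_F\le\frac{\|\lambda^+\|_2}{0.9}+\frac{\|\lambda^-\|_2}{0.8}.
\]
For $|\zeta|\le1/8$, the power series of the logarithm gives $\log|1-\zeta|\ge-\mathrm{Re}\,\zeta-\frac47|\zeta|^2$. With (F2), it follows that $\log|\det Df_t|\ge J(\lambda)$, where
\[
J(\lambda)=\sum_{i\le j}\log(1+\lambda_i+\lambda_j)-\sum_i\frac{|\lambda_i|}{0.9+\lambda_i}-\frac47\Big(\frac{\|\lambda^+\|_2}{0.9}+\frac{\|\lambda^-\|_2}{0.8}\Big)^2.
\]
The function $J$ is Lipschitz on $[-0.1,0.1]^m$. So $J(\lambda)\ge J(\lambda^+)-L\sum_i\lambda_i^-$ with $L$ depending only on $m$.

It remains to bound $J$ when all $\lambda_i$ are nonnegative. For $y,y_1\in[0,0.1]$,
\begin{gather*}
\log(1+y_1+y)\ge\log(1+y_1)+\log(1+y)-\frac y{10},\\
\log(1+2y)\ge\log(1+y)+\frac y{1+2y},\\
\frac y{0.9+y}-\frac y{1+2y}\le\frac y6,\qquad \frac47\cdot\frac{y^2}{0.81}\le\frac{40}{567}\,y,\qquad y\le1.05\log(1+y).
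\end{gather*}
Apply the first inequality to each pair $i<j$ with $y=\lambda_j$, and the others to each $\lambda_i$. This yields
\[
J(\lambda)\ge\sum_i\Big[m-1.05\Big(\frac{i-1}{10}+\frac16+\frac{40}{567}\Big)\Big]\log(1+\lambda_i).
\]
Since $1.05/10<1/8$ and $1.05\,(1/6+40/567)<1/4$, the bracket is at least $\alpha_i$. This proves \eqref{jac}. \qed

\medskip
We now construct the measure. For an integer $\nu\ge0$, let
\[
\Omega_\nu=\{G:\ G+\nu I\succeq I,\ \ v_j'Gv_j\ge\|v_j\|^2\text{ for all }j\}.
\]
Each $\Omega_\nu$ is forward invariant by Lemma \ref{reduce}, and $\Omega_0=\{G:G\succeq I\}$. The shift $\nu$ is needed only for indefinite $G$. On $\Omega_\nu$, write $Z=G+\nu I$ and $z_i=\lambda_i(Z)\ge1$, and define
\[
\varphi(G)=\prod_{i=1}^mz_i^{-\alpha_i},\qquad \mu_\nu(E)=\int_E\varphi(G)\,dG.
\]
Let $F_T=f_{T-1}\circ\cdots\circ f_0$.

\begin{proposition}\label{expand}
Under Assumption \ref{gains}, for each $\nu$ there is $\kappa_\nu>0$, with $\kappa_0=1$, such that the following holds for all $T$. If $E,U\subset\Omega_\nu$ are Borel sets and $F_T(E)\subset U$, then $\kappa_\nu\,\mu_\nu(E)\le\mu_\nu(U)$.
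\end{proposition}

{\bf Proof:} Let $G\in\Omega_\nu$ be regular. Then
\[
f_t(G)+\nu I=Z^{1/2}(I+Q)Z^{1/2},\qquad Q=Z^{-1/2}GKGZ^{-1/2}\succeq0.
\]
The eigenvalues of $Q$ are those of $K^{1/2}GZ^{-1}GK^{1/2}$. The matrix $GZ^{-1}G-G=\nu^2Z^{-1}-\nu I$ has norm at most $\nu^2$. By (F1), $|\lambda_i(Q)-\lambda_i|\le\theta$, where $\theta=\nu^2\tr K$. Since $Q\succeq0$, this gives $\lambda_i^-\le\theta$ and $\lambda_i(Q)\le\lambda_i^++\theta$. By (F3),
\[
\frac{\varphi(f_t(G))}{\varphi(G)}\ge\prod_i(1+\lambda_i(Q))^{-\alpha_i}\ge e^{-m^2\theta}\prod_i(1+\lambda_i^+)^{-\alpha_i}.
\]
Multiplying by \eqref{jac}, we obtain
\begin{equation}\label{step}
\varphi(f_t(G))\,|\det Df_t(G)|\ge\varphi(G)\exp\big(-(Lm+m^2)\,\nu^2\tr K\big).
\end{equation}

Along any solution starting in $\Omega_\nu$, inequality \eqref{summable} gives
\[
\sum_t\tr K(t)=\sum_j\|v_j\|^2\sum_tw_j(t)\le n(1+\bar c).
\]
Set $\kappa_\nu=\exp(-(Lm+m^2)\nu^2n(1+\bar c))$.

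Each $f_t$ is a local diffeomorphism at regular points, so it pulls null sets back to null sets. Hence the points $G(0)$ for which $G(0),\ldots,G(T-1)$ are all regular form an open set of full measure in $\Omega$. On this set $F_T$ is smooth and injective. On its intersection with $\Omega_\nu$, the chain rule and \eqref{step} give $\varphi(F_T(G))|\det DF_T(G)|\ge\kappa_\nu\varphi(G)$. Integrate over $E$ and change variables. \qed

\medskip
For $\rho\ge1$, let $U_\nu(\rho)$ be the set of $G\in\Omega_\nu$ such that $\det Z\ge\rho$ and $VGV'$ is not completely balanced.

\begin{proposition}\label{thin}
For all $\nu\ge0$ and $\rho\ge1$,
\[
\mu_\nu(U_\nu(\rho))\le86\,\omega_m\,n\sqrt{m(1+\nu)}\;\rho^{-1/16}.
\]
\end{proposition}

{\bf Proof:} Let $u$ be a unit eigenvector of $Z$ for $z_1$. Then $\|G-z_1uu'\|\le(1+\nu)z_2$. Put $s=\sqrt{(1+\nu)z_2/z_1}$. If $|u'v_j|>s\|v_j\|$ for all $j$, then each $v_j'Gv_k$ has the sign of $(u'v_j)(u'v_k)$, and $VGV'$ is completely balanced.

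A coordinate of a uniform unit vector in $\R^m$ lies in $[-s,s]$ with probability at most $s\sqrt m$. So, for fixed $z$, the matrices $O$ in (F4) that give a point of $U_\nu(\rho)$ have Haar measure at most $ns\sqrt m$.

Now use $\prod_{i<j}(z_i-z_j)\le\prod_iz_i^{m-i}$, and $1\le\rho^{-1/16}\prod_iz_i^{1/16}$ on $U_\nu(\rho)$. By (F4),
\[
\mu_\nu(U_\nu(\rho))\le\omega_mn\sqrt{m(1+\nu)}\;\rho^{-1/16}\int_{[1,\infty)^m}\Big(\frac{z_2}{z_1}\Big)^{1/2}\prod_iz_i^{\frac{i+1}8-i+\frac1{16}}\,dz.
\]
The exponent of $z_1$ is $-19/16$, that of $z_2$ is $-17/16$, and all others are less than $-2$. The integral is therefore at most $\frac{16}3\cdot16<86$. \qed

\subsection{Proofs of Main Results}

{\bf Proof of Theorem \ref{lowrank}:} Every $G\in\Omega$ has a positive integer multiple in some $\Omega_\nu$, and scaling $G$ does not change $R(t)$. So it suffices to show that the Borel set $E$ of points of $\Omega_\nu$ that never become completely balanced is null.

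Along each solution in $\Omega_\nu$, the determinant of $Z(t)$ is nondecreasing. If it were bounded, then $Z(t)$ would be bounded, since $Z(t)\succeq I$. Each $d_j(t)$ would then be bounded, and \eqref{summable} would give $\sum_tc_j(t)=\sum_tw_j(t)d_j(t)<\infty$ for all $j$. This contradicts \eqref{diverge}. Thus $\det Z(t)\to\infty$.

Fix $\rho\ge1$. The sets $E_T=\{G(0)\in E:\det Z(T)\ge\rho\}$ increase to $E$, and $F_T(E_T)\subset U_\nu(\rho)$. By Proposition \ref{expand},
\[
\mu_\nu(E)=\lim_{T\to\infty}\mu_\nu(E_T)\le\kappa_\nu^{-1}\mu_\nu(U_\nu(\rho)).
\]
Let $\rho\to\infty$ and apply Proposition \ref{thin} to get $\mu_\nu(E)=0$. Since $\varphi>0$, the set $E$ is Lebesgue null. \qed

\medskip
{\bf Proof of Theorem \ref{iff}:} Sufficiency is Theorem \ref{lowrank} with $V=I$. For necessity, put $c(t)=\sum_jc_j(t)$ and suppose that $\Gamma=\sum_tc(t)<\infty$. Choose $\varepsilon>0$ with $2\varepsilon e^\Gamma\le1$ and $4\varepsilon\Gamma e^{2\Gamma}<1$. Consider the open set of $S(0)$ whose diagonal entries exceed $1$ and whose other entries lie in $(-2\varepsilon,-\varepsilon)$.

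The diagonal entries never decrease, so $w_j\le c_j$ and $w_js_{jj}\le c_j$. For $i\ne k$,
\[
s_{ik}(t+1)=s_{ik}\,(1+w_is_{ii}+w_ks_{kk})+\sum_{j\ne i,k}w_js_{ij}s_{jk}.
\]
Let $a(t)$ be the largest absolute value of an off-diagonal entry. While $a(t)\le1$, we have $a(t+1)\le(1+c(t))a(t)$. By induction, $a(t)\le2\varepsilon e^\Gamma\le1$ for all $t$.

While $s_{ik}(t)<0$, we have $s_{ik}(t+1)\le s_{ik}(t)+c(t)a(t)^2$. By induction again, $s_{ik}(t)\le-\varepsilon+4\varepsilon^2e^{2\Gamma}\Gamma<0$ for all $t$. Any three agents thus remain mutually hostile, and $R(t)$ is never balanced. \qed

\medskip
{\bf Proof of Theorem \ref{consensus}:} Let $B=\diag(b)$. Replacing $R$ by $BRB$ and $x$ by $Bx$ preserves \eqref{weights}--\eqref{appraisals}, so we may assume $b=\mathbf 1$. Then $R(T)$ is a positive stochastic matrix. By induction, for $t\ge T$ the matrix $A(t)$ is stochastic and $R(t+1)=A(t)R(t)$ is positive and stochastic.

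In particular, $\delta_j(t)=\min_ir_{ij}(t)$ is positive and nondecreasing, and $a_{ij}(t)\ge c_j(t)\delta_j(t)/(1+\bar c)$. So multiplication by $A(t)$ does not enlarge the interval spanned by the entries of a vector, and multiplies its length by at most
\begin{equation}\label{contract}
1-\frac1{1+\bar c}\sum_jc_j(t)\delta_j(t).
\end{equation}
By \eqref{diverge}, the product of these factors is zero. Hence $A(t)\cdots A(T)\to\mathbf 1y'$ for a stochastic vector $y$. The limits follow with $\pi'=y'R(T)$ and $q'=y'A(T-1)\cdots A(0)$.

Each $A(t)$ is invertible, because the eigenvalues of $R(t)C(t)$ are at least $-1/10$ in case (a) and nonnegative in case (b). Thus $q\ne0$.

Under Assumption \ref{regular}, the product of the factors \eqref{contract} over a round starting at $t_0\ge T$ is at most $\exp\big(-\gamma\sum_j\delta_j(t_0)/(1+\bar c)\big)$. Since $\sum_j\delta_j(t_0)\to\sum_j\pi_j=1$, the stated rate follows. \qed

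\medskip
{\bf Proof of Theorem \ref{time}:} We first show that, for $G(0)\succ0$, the quantity $\log\det G$ increases by at least $\xi$ in each round. Let $\Delta$ be its increase over a round starting at $t_0$. Here $0\le\lambda_i\le\bar c$, so the increase in a single step is
\[
\sum_i\log(1+\lambda_i)\ge\frac{\tr WS}{1+\bar c}=\frac1{1+\bar c}\sum_jc_j(t)r_{jj}(t).
\]
Within the round, $G(t)\succeq G(t_0)$ and $\det G(t)\le e^\Delta\det G(t_0)$. Hence $G(t)\preceq e^\Delta G(t_0)$. Using $|s_{jk}|\le\sqrt{s_{jj}s_{kk}}$, we get
\[
r_{jj}(t)\ge\frac{\sqrt{s_{jj}(t)}}{\sum_k\sqrt{s_{kk}(t)}}\ge e^{-\Delta/2}\frac{\sqrt{s_{jj}(t_0)}}{\sum_k\sqrt{s_{kk}(t_0)}}.
\]
Summing over the round gives $\Delta\ge\gamma e^{-\Delta/2}/(1+\bar c)$, and therefore $\Delta\ge\xi$.

Let $\varepsilon=\delta/(2m^2)$. By translation and scaling, $G\succeq\varepsilon I$ fails with probability
\[
1-(1-\varepsilon)^{m(m+1)/2}\le\delta/2.
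\]
Let $E$ be the set of $G(0)$ with $I\preceq G(0)\preceq\varepsilon^{-1}I$ that are not completely balanced at time $kp$. Then $F_{kp}(E)\subset U_0(e^{k\xi})$, and $\varphi\ge\varepsilon^{m^2}$ on $E$. By Propositions \ref{expand} and \ref{thin}, the Lebesgue measure of $E$ is at most
\[
86\,\omega_mn\sqrt m\;\varepsilon^{-m^2}e^{-k\xi/16}.
\]
The remaining bad initial states form the set $\varepsilon E$, whose measure is no larger.

The set $\{0\prec G\preceq I\}$ has measure at least $\omega_m(2m)^{-m^2}$. To see this, restrict the $z_i$ in (F4) to $m$ intervals of length $1/(2m)$ separated by gaps of the same length. The total probability of failure is thus at most
\[
\frac\delta2+86\,n\sqrt m\,\Big(\frac{4m^3}\delta\Big)^{m^2}e^{-k\xi/16}\le\delta.
\]
This completes the proof. \qed

\section{Discussions}\label{discuss}

The exceptional set in Theorem \ref{lowrank} can be nonempty, and it depends on the schedule. In fact, no set of full measure works for all schedules at once.

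\begin{proposition}\label{adaptive}
Let $n=3$, $m=2$, and let $v_1,v_2,v_3$ be unit vectors at mutual angles of $120^\circ$. For every $G$ sufficiently close to $I$, there is a schedule satisfying Assumptions \ref{gains} and \ref{regular} under which $R(t)$ is never balanced and $x(t)\to0$ for all $x(0)$.
\end{proposition}

{\bf Proof:} The matrices $v_jv_j'$ form a basis of the symmetric $2\times2$ matrices, and their sum is $\frac32I$. Choose $C(0)$ so that $K=1.03\,G^{-2}-G^{-1}$. At $G=I$ this gives $c_j(0)=0.04$, so for $G$ near $I$ the gains lie in $(0,0.1)$. Then $G(1)=1.03\,I$.

For $t\ge1$, take $C(t)=I/10$. By symmetry, $G(t)$ remains a multiple of $I$, and $R(t)=\frac14(3I-\mathbf 1\mathbf 1')$. The three agents are mutually hostile at all times. The eigenvalues of $A(t)$ for $t\ge1$ are $1.075/1.1$ and $1/1.1$, so $x(t)\to0$. \qed

\medskip
Thus the second alternative of Proposition \ref{known} does occur, but for each fixed schedule only on a null set. A moderator who observes the state and chooses the gains accordingly can prevent the group from dividing. This explains why the gains must be fixed in advance. Random gains that are independent of the initial state are covered by conditioning.

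The results have two limitations. First, symmetrizability of $R(0)$ is essential to Lemma \ref{reduce}. The simulations in \cite{mei} suggest that influence alone does not produce balance from general asymmetric appraisals. Second, we do not know whether the bound $1/10$ on simultaneous gains can be removed. The proof needs a bound of this kind for both injectivity and the Jacobian estimate. In the model of \cite{mei} there is no inertia, and the row magnitudes act as additional state variables. Proposition \ref{jacobian} does not apply to it, and its genericity question remains open.

\section{Conclusion}\label{ending}

When the weights of the discrete-time Altafini model evolve by the model's own rule, structural balance need not be assumed. Under Assumption \ref{gains}, it is reached in finite time from almost every symmetrizable initial state exactly when the total gain is infinite, and a nonzero modulus consensus follows. Explicit bounds have been given for the time to balance and for the subsequent rate of convergence. Large simultaneous gains, and speakers who are heard by only part of the group, are natural next cases.

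\end{document}
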